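# The exact detection boundary and power envelope for testing equality of spiked covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beisson, Vallet, Giremus and Ginolhac gave a consistent test for equality of $L$ spiked covariance matrices when the rank is known and every spike is simple and supercritical. We remove these assumptions and find the optimal asymptotic power against every fixed alternative. Consistent testing is possible if and only if an explicit operator norm $\rho$ is at least $1$. For $\rho<1$ the optimal power is given by a ratio of two determinants. A single parameter-free polynomial-time test has exact finite-sample size and is consistent whenever $\rho>1$, assuming only four moments. No single test of small level is consistent on the whole boundary $\rho=1$.

## 1. The problem and previous results

Let $\mathbb F=\mathbb R$ ($\beta=1$) or $\mathbb F=\mathbb C$ ($\beta=2$), and fix $L\ge2$. The observations $y_1,\dots,y_N\in\mathbb F^M$ are split into groups $G_1,\dots,G_L$ of sizes $N_\ell$. As $M\to\infty$,
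$$\nu_\ell:=N_\ell/M\to n_\ell\in(0,\infty),\qquad n:=\textstyle\sum_\ell n_\ell .$$
A *tuple* is a list of $L$ positive semidefinite matrices over $\mathbb F$ of the same size. The model is
$$y_j=\sigma\,(I+UA_\ell U^*)^{1/2}x_j\qquad(j\in G_\ell),\tag{1}$$
where $A=(A_1,\dots,A_L)$ is a tuple of fixed size $r$, $U$ is an unknown $M\times r$ isometry, and $\sigma>0$. Any $L$ signal covariances of rank at most $K$ have this form with $r=KL$.

The noise is *Gaussian* if the $x_j$ are independent standard Gaussian vectors over $\mathbb F$. It is *general* if all their entries are i.i.d. from a fixed law with mean $0$, variance $1$ and fourth absolute moment $m_4<\infty$.

The null hypothesis is $A_1=\dots=A_L$, with the common matrix unspecified. All other tuples are *alternatives*. A sequence of tests $\varphi_M$ has *asymptotic level* $\alpha$ if $\limsup_M\sup_U\mathbb E\varphi_M\le\alpha$ for every null tuple of every size. Its *power* against $A$ is $\inf_U\mathbb E\varphi_M$. Consistency refers to convergence of error probabilities.

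**Equality testing.** The main result of [1] (Theorems 3 and 4) is a test for complex Gaussian data that is consistent and has asymptotic level $\alpha$. It assumes that the rank $K$ is known, that the leading eigenvalues are simple, and that *every* nonzero eigenvalue of *every* $A_\ell$ exceeds $\max_\ell n_\ell^{-1/2}$. Section IV-A of [1] shows that the statistic can fail under the null without the last condition.

The two-sample tests of Zhang, Zheng, Pan and Zhong [2] and of Lam, Dörnemann and Dette [3] allow non-white noise, but also assume supercritical leading eigenvalues. In [3], consistency is proved when those eigenvalues differ or the Frobenius distance diverges.

**Detection against pure noise.** For two real rank-one samples of equal size, Li [4] showed by counting decorated cycles that correlated spikes can be detected below the individual thresholds. Du, Hu and Lepsveridze [5] proved that this threshold is information-theoretically sharp, and gave spectral tests, including a parameter-free one. Yang, Sen and Lu [6] treat $L$ rank-one Wigner views. An operator-valued signal-to-noise ratio also governs message passing in the model of Rossetti and Reeves [7]. These papers do not address a null with unknown common spikes.

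**Power envelopes.** These are known for one sample [8, 9]. They are also known for tests based on the eigenvalues of a Fisher matrix under a rank-one alternative [10].

To my knowledge, neither the sharp threshold nor the optimal power was known for the equality problem (1).

## 2. New results

Let $A$ be an alternative. Let $V_0$ be the span of all vectors that are eigenvectors of every $A_\ell$ with an eigenvalue independent of $\ell$. Along $V_0\oplus V_0^\perp$ write
$$A_\ell=A^0\oplus D_\ell,$$
and let $s\ge1$ be the size of $D$. For any tuple $B$ put $B_{\rm av}=\sum_\ell(n_\ell/n)B_\ell$. With $\|\cdot\|$ the operator norm, define
$$\rho(A)=\Big\|\sum_\ell n_\ell\,D_\ell\otimes D_\ell^{\top}\Big\| .$$
Set $d(A)=\infty$ if $\rho(A)\ge1$. Otherwise define $d(A)\ge 0$ by
$$d(A)^2=\frac\beta2\,\log\frac{\det\big(I-n\,D_{\rm av}\otimes D_{\rm av}^\top\big)}{\det\big(I-\sum_\ell n_\ell\,D_\ell\otimes D_\ell^\top\big)} .$$
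Let $\Phi$ be the standard normal distribution function, let $\alpha\in(0,1)$, and put $z_\alpha=\Phi^{-1}(1-\alpha)$.

**Theorem 1 (power envelope and boundary).** Assume Gaussian noise and fix an alternative $A$.

(a) Every test of asymptotic level $\alpha$ has power at most $\Phi(d(A)-z_\alpha)+o(1)$ against $A$, even if it uses $A$ and $\sigma$.

(b) This bound is attained by a test that uses $A$ but not $\sigma$ or $U$.

(c) A test of asymptotic level $0$ with power tending to $1$ exists if and only if $\rho(A)\ge1$. If all $A_\ell$ have rank $K$, this remains true when the null is restricted to rank $K$, as in [1].

**Theorem 2 (one test for all $\rho>1$).** There is an explicit randomized test, depending only on the data and $\alpha$ and using $M^{4+o(1)}$ arithmetic operations, with the following properties.

(a) For all $M,N_1,\dots,N_L$, it rejects with probability exactly $\alpha$ whenever $y_1,\dots,y_N$ are exchangeable.

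(b) Under general noise, its power tends to $1$ along every sequence of tuples $A^{(M)}\to A$, where $A$ is an alternative with $\rho(A)>1$.

**Theorem 3 (no adaptation on the boundary).** Assume Gaussian noise and $\nu_\ell=n_\ell+O(M^{-1/2})$. There is $\alpha_0>0$ such that no test of asymptotic level $\alpha<\alpha_0$ has power tending to $1$ against every alternative with $r=2$ and $\rho(A)=1$.

Thus the strict inequality in Theorem 2 cannot be relaxed.

**Comparison with [1].** Under the assumptions of [1], every subsequence of alternatives has a further subsequence with $A^{(M)}\to A$. The limit is an alternative whose nonzero eigenvalues all exceed $\max_\ell n_\ell^{-1/2}$. Some $D_\ell$ is nonzero, so Lemma 4 below gives $\rho\ge n_\ell\|D_\ell\|^2>1$. Theorem 2 therefore covers all alternatives of [1], with no condition on the null.

**Example: no outliers are needed.** Let $L=2$ and $A_\ell=\theta_\ell v_\ell v_\ell^*$, with unit vectors $v_\ell$ and $A_1\ne A_2$. Put $\eta_\ell=n_\ell\theta_\ell^2$ and $\kappa=|v_1^*v_2|$. Then
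$$\rho=\tfrac12(\eta_1+\eta_2)+\sqrt{\tfrac14(\eta_1-\eta_2)^2+\eta_1\eta_2\kappa^4}.$$
The condition $\rho>1$ is the threshold of [4, 5], now against the composite null. Theorem 1 adds the critical case and the exact subcritical power.

For $n_1=n_2$, $\eta_1=\eta_2=0.9$ and $\kappa=0.4$, we get $\rho=1.044$ and $n\|A_{\rm av}\|^2=0.882$. Both samples and the pooled sample are subcritical, yet our test is consistent.

**Example: common spikes matter.** Let $A_1=\theta vv^*$ and $A_2=A_1+\varepsilon ww^*$, with unit vectors $v,w$ and $n\theta^2>1$. If $w\perp v$, then $\rho=n_2\varepsilon^2$, however large $\theta$ is. Otherwise $\rho\ge n\theta^2>1$ for every $\varepsilon>0$.

**Scope and methods.** The power statements are asymptotic. They do not cover non-white noise or alternatives that converge to the null.

We use cycle statistics as in [4, 9, 11], computed by a variant of colour coding [12]. The lower bounds use a conditioned second moment [13] and the idea of small subgraph conditioning [14, 9]. Adaptation by searching over parameter values also appears in [5]. Constants $c,C>0$ may change from line to line and do not depend on $M$ or on the word length $k$.

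## 3. Traces of words

For a word $w=(w_1,\dots,w_k)\in[L]^k$ write $|w|=k$ and $A_w=A_{w_1}\cdots A_{w_k}$. Define the products $n_w$ and $\nu_w$ likewise. Put
$$k_M=\min\big(\lfloor\sqrt{\log M}\rfloor,N_1,\dots,N_L\big).$$
Then $(Ck)^{Ck}=M^{o(1)}$ uniformly for $k\le k_M$.

An *array* is an $\mathbb F$-valued function on nonempty words. Define
$$\langle a,b\rangle=\frac\beta2\sum_{w}\frac{n_w}{|w|}\overline{a_w}\,b_w,\qquad 
\langle a,b\rangle_M=\frac\beta2\sum_{|w|\le k_M}\frac{\nu_w}{|w|}\overline{a_w}\,b_w,$$
with associated norms $\|a\|$ and $\|a\|_M$. An array is a *contrast* if $\sum_{|w|=k}\nu_wa_w=0$ for each $k$. It is *symmetric* if it is unchanged by rotating a word and conjugated by reversing it. Inner products of symmetric arrays are real.

A tuple $A$ gives three symmetric arrays:
$$t^A_w=\operatorname{tr}A_w,\qquad a^A_w=t^A_w-\operatorname{tr}A_{\rm av}^{|w|},\qquad a^{A,M}_w=t^A_w-\operatorname{tr}\Big(\sum_\ell \tfrac{N_\ell}{N}A_\ell\Big)^{|w|}.$$
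The last is a contrast and converges entrywise to $a^A$. The common block $A^0$ cancels in both $a^A$ and $a^{A,M}$.

For tuples $B,B'$ define the linear map
$$\mathcal T_{B,B'}X=\sum_\ell n_\ell B_\ell XB'_\ell,\qquad \mathcal T_B=\mathcal T_{B,B}.$$
It is self-adjoint and positive semidefinite for the Frobenius inner product, with
$$\langle X,\mathcal T_{B,B'}X\rangle_F=\sum_\ell n_\ell\|B_\ell^{1/2}X(B'_\ell)^{1/2}\|_F^2 .$$
We have $\rho(A)=\|\mathcal T_D\|$. Expanding the $k$-th power gives
$$\operatorname{tr}\mathcal T_{B,B'}^k=\sum_{|w|=k}n_w\,t^B_w\,\overline{t^{B'}_w}.\tag2$$
Since $\sum_{|w|=k}n_wB_w=n^kB_{\rm av}^k$, it follows that
$$\sum_{|w|=k}n_w\overline{a^B_w}\,t^A_w=\sum_{|w|=k}n_w\overline{a^B_w}\,a^A_w=\operatorname{tr}\mathcal T_{D,B}^k-n^k\operatorname{tr}(D_{\rm av}^k)\operatorname{tr}(B_{\rm av}^k).\tag3$$

**Lemma 4.** For every alternative $A$:

1. $\rho\ge n_\ell\|D_\ell\|^2$ for each $\ell$, and $\rho>n\|D_{\rm av}\|^2$;
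2. $\|a^A\|=d(A)\in(0,\infty]$, and $d_M:=\|a^{A,M}\|_M\to d(A)$.

*Proof.* For a unit vector $z\in V_0^\perp$,
$$\rho\ge\langle zz^*,\mathcal T_Dzz^*\rangle_F=\sum_\ell n_\ell(z^*D_\ell z)^2\ge n(z^*D_{\rm av}z)^2 .$$
This gives both inequalities in non-strict form.

Suppose $\rho=n\|D_{\rm av}\|^2$, and let $z$ be a top eigenvector of $D_{\rm av}$. Equality throughout forces the numbers $z^*D_\ell z$ to coincide, and also gives
$$\sum_\ell n_\ell(D_\ell z)(D_\ell z)^*=\rho zz^*.$$
Hence every $D_\ell z$ is the same multiple of $z$. So $z\in V_0$, a contradiction.

By (3),
$$\|a^A\|^2=\frac\beta2\sum_{k\ge1}\frac1k\Big(\operatorname{tr}\mathcal T_D^k-n^k(\operatorname{tr}D_{\rm av}^k)^2\Big).$$
Each bracket is nonnegative and is at least $\rho^k-s^2(n\|D_{\rm av}\|^2)^k=(1-o(1))\rho^k$ as $k\to\infty$. The sum is therefore positive, and it diverges if $\rho\ge1$. If $\rho<1$, it equals $d^2$ by the series for $\log\det$.

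For $\rho\ge1$, Fatou's lemma gives $d_M\to\infty$. For $\rho<1$, use dominated convergence with
$$\sum_{|w|=k}\nu_w|a_w^{A,M}|^2\le\sum_{|w|=k}\nu_w|t^D_w|^2\le s^2\big(\rho\max_\ell\nu_\ell/n_\ell\big)^k.\qquad\square$$

## 4. Estimating the traces

Let $\hat\sigma^2=(MN)^{-1}\sum_j\|y_j\|^2$, with the convention $\hat\sigma=1$ if all data vanish. For $\mathcal I\subset[N]$ put $\hat R(\mathcal I)=|\mathcal I|^{-1}\sum_{j\in\mathcal I}y_jy_j^*$.

For a word $w$ of length $k\le k_M$, draw uniformly at random disjoint sets $\mathcal I_i\subset G_{w_i}$, $1\le i\le k$, each of size $\lfloor\min_\ell N_\ell/k\rfloor$. Compute
$$\operatorname{tr}\prod_{i=1}^k\big(\hat\sigma^{-2}\hat R(\mathcal I_i)-I\big).$$
Let $\hat u_w$ be the average of this quantity over $M$ independent draws. Computing all the $\hat u_w$ costs $M^{4+o(1)}$ operations.

To cover permuted data, we analyse a slightly larger model:
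$$y_j=\sigma(I+\Gamma_j)^{1/2}x_j,$$
with general noise and deterministic $\Gamma_j\succeq0$ satisfying $\operatorname{tr}\Gamma_j\le C_0$. Let $\Gamma^{(\ell)}$ be the average of the $\Gamma_j$ over $G_\ell$, and set $t_w=\operatorname{tr}(\Gamma^{(w_1)}\cdots\Gamma^{(w_k)})$. In model (1), $t=t^A$.

Let $J_w$ be the set of sequences $\mathbf j=(j_1,\dots,j_k)$ of distinct indices with $j_i\in G_{w_i}$. Then $|J_w|=\nu_wM^k(1+O(k^2/M))$. Put $X_j=\sigma^{-2}y_jy_j^*-I$ and $E_j=x_jx_j^*-I$, and define
$$u_w=\frac1{|J_w|}\sum_{\mathbf j\in J_w}\operatorname{tr}(X_{j_1}\cdots X_{j_k}),\qquad 
\xi_w=\frac1{|J_w|}\sum_{\mathbf j\in J_w}\operatorname{tr}(E_{j_1}\cdots E_{j_k}).$$

**Proposition 5.** There are random numbers $e_k$ such that the following holds with probability $1-o(1)$, uniformly in $\sigma$ and $(\Gamma_j)$. For all $|w|\le k_M$,
$$|u_w-t_w-\xi_w|\le M^{-1/3},\qquad|\hat u_w-t_w-\xi_w-e_{|w|}|\le M^{-1/3}.$$
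On this event, every contrast $a$ satisfies
$$\langle a,\hat u\rangle_M=\langle a,t\rangle_M+\langle a,\xi\rangle_M+O(M^{-1/4}\|a\|_M).\tag4$$

*Proof.* **Step 1: a trace inequality.** Let $F_1,\dots,F_m$ be independent centred random matrices. Suppose the covariance matrix of the entries of each has norm at most $\tau$. For deterministic matrices $B_i$,
$$\mathbb E|\operatorname{tr}(F_1B_1\cdots F_mB_m)|^2\le\tau^m\prod_i\|B_i\|_F^2.\tag5$$
Indeed, the trace is a linear form in $F_1\otimes\dots\otimes F_m$. The covariance of this tensor has norm at most $\tau^m$, and the coefficient vector has squared norm $\prod_i\|B_i\|_F^2$.

The entries $(E_j)_{ab}$ and $(E_j)_{a'b'}$ are uncorrelated unless $\{a,b\}=\{a',b'\}$, and each has variance at most $m_4$. So (5) applies to the $E_j$ with $\tau=2m_4$.

**Step 2: removing the signal.** Write $(I+\Gamma_j)^{1/2}=I+\Delta_j$. Then $\|\Delta_j\|_F\le\|\Gamma_j\|_F\le C_0$ and
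$$X_j=\Gamma_j+E_j+\Delta_jE_j+E_j\Delta_j+\Delta_jE_j\Delta_j .$$
This splits $u_w$ into $5^k$ averages. Choosing $E_j$ at every position gives $\xi_w$. Choosing $\Gamma_j$ at every position gives $t_w+O(C^kk^2/M)$, because only a fraction $O(k^2/M)$ of index sequences have a repetition.

Consider any other choice, with $m\ge1$ noise factors. Each summand has the form (5). Each $B_i$ is either $I$ or a nonempty product of $\Gamma$'s and $\Delta$'s, and at least one is of the second kind. The summand therefore has second moment at most $C^kM^{m-1}$.

Two summands are orthogonal unless their noise factors use the same set of indices. So each is correlated with at most $m!N^{k-m}$ summands. The average has second moment at most
$$|J_w|^{-1}m!\,N^{k-m}C^kM^{m-1}\le(Ck)^k/M .$$
Thus $\|u_w-t_w-\xi_w\|_{L^2}\le M^{-1/2+o(1)}$.

**Step 3: random splitting.** Let $X(\mathcal I)$ be the average of $X_j$ over $\mathcal I$. For $\emptyset\ne S\subset[k]$, let $v_{w,S}$ be the average of $\operatorname{tr}\prod_{i\in S}X(\mathcal I_i)$ over the $M$ draws.

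Given a draw, the matrices $X(\mathcal I_i)$ are independent. Each is a deterministic positive semidefinite matrix of trace at most $C_0$, plus a centred matrix with $\tau\le Ck/M$. Expanding and using (5), each such trace has second moment at most $(Ck)^k$. Hence $\|v_{w,S}\|_{L^2}\le M^{o(1)}$.

Given the data, the draws are independent, and for $S=[k]$ the trace has mean $u_w$. Hence $\|v_{w,[k]}-u_w\|_{L^2}\le M^{-1/2+o(1)}$.

**Step 4: the scale.** Put
$$\delta=\hat\sigma^2/\sigma^2-1=(MN)^{-1}\sum_j\operatorname{tr}X_j,$$
ignoring the event, of probability $o(1)$, that all data vanish. By (5), $\|\delta\|_{L^2}=O(1/M)$. Since $\hat\sigma^{-2}\hat R(\mathcal I)-I=(X(\mathcal I)-\delta I)/(1+\delta)$,
$$\hat u_w=(1+\delta)^{-k}\sum_{S\neq\emptyset}(-\delta)^{k-|S|}v_{w,S}+e_k,\qquad e_k:=M\Big(\frac{-\delta}{1+\delta}\Big)^k.$$

There are $M^{o(1)}$ pairs $(w,S)$. By Markov's inequality and a union bound, with probability $1-o(1)$ we have $|\delta|\le M^{-9/10}$, all $|v_{w,S}|\le M^{1/10}$, and all errors in Steps 2 and 3 at most $M^{-2/5}$. This proves both bounds.

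A contrast annihilates the array $e_{|w|}$, so Cauchy–Schwarz gives (4). $\square$

**Proposition 6.**

(a) Under general noise, $\mathbb E|\langle a,\xi\rangle_M|^2\le C\|a\|_M^2$ for all deterministic arrays $a$.

(b) Under Gaussian noise, $\langle a,\xi\rangle_M\Rightarrow\mathcal N(0,\|a\|^2)$ for every fixed, finitely supported, symmetric array $a$.

*Proof.* Write
$$h(\mathbf j)=\operatorname{tr}(E_{j_1}\cdots E_{j_k})=\sum_{\mathbf i\in[M]^k}\prod_{p=1}^k(E_{j_p})_{i_pi_{p+1}},\qquad i_{k+1}=i_1 .$$
Call the $i_p$ rows and the $j_p$ columns.

(a) We have $\mathbb E\,h(\mathbf j)\overline{h(\mathbf j')}=0$ unless $\mathbf j'$ is a rearrangement of $\mathbf j$. In particular, different lengths are orthogonal.

For a rearrangement, a term $(\mathbf i,\mathbf i')$ contributes only if each column carries the same unordered pair of rows in both products. Given $\mathbf i,\mathbf j,\mathbf j'$, this leaves at most two choices of $\mathbf i'$. Each contribution has modulus at most $m_4^k$, and at most $k^2M^{k-1}$ sequences $\mathbf i$ have a repetition.

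If $k\ge2$ and $\mathbf i$ has no repetition, the contribution has modulus at most $1$. Moreover, consecutive columns of $\mathbf j'$ share a row, so they are cyclic neighbours in $\mathbf j$. Thus $\mathbf j'$ is a rotation or reflection of $\mathbf j$. For $2\le k\le k_M$ we obtain
$$\sum_{\mathbf j'}\big|\mathbb E\,h(\mathbf j)\overline{h(\mathbf j')}\big|\le4kM^k+2\,k!\,k^2m_4^kM^{k-1}\le CkM^k .$$
For $k=1$ the sum is at most $m_4M$.

The norm of a Hermitian matrix is at most its largest absolute row sum. Therefore
$$\mathbb E\Big|\sum_{|w|=k}\nu_w\overline{a_w}\xi_w\Big|^2\le CkM^k\sum_{|w|=k}\frac{\nu_w^2|a_w|^2}{|J_w|}\le Ck\sum_{|w|=k}\nu_w|a_w|^2 .$$
Multiply by $(\beta/2k)^2$ and sum over $k$.

(b) Consider a fixed mixed moment of the $\xi_w$ and their conjugates, with total word length $m$. Represent a factor of length $k$ by a cycle alternating between $k$ row vertices and $k$ column vertices. Its $2k$ edges are the Gaussian entries in $h$.

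Wick's formula gives a sum over pairings of edges, in which paired edges have the same row and the same column. Subtracting $I$ in $E_j$ removes exactly the pairings that match the two edges at some column vertex. The distinctness of the columns excludes all other matches within a cycle. So every vertex is identified with a vertex of another cycle, and the $2m$ vertices form at most $m$ classes.

The normalization is of order $M^{-m}$. Hence only pairings whose classes all have size two survive in the limit. In such a pairing, both edges at a vertex are matched with the edges at its partner. Following the edges around shows that whole cycles are matched in pairs, by isomorphisms preserving rows and columns.

A matched pair contributes $M^k/|J_w|\to1/n_w$ if the isomorphism preserves group labels, and $0$ otherwise. The limiting moments are therefore those of a centred Gaussian family with
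$$\lim_M\mathbb E\,\xi_w\overline{\xi_v}=n_w^{-1}\,\#\{\text{allowed symmetries taking }w\text{ to }v\}.$$
Over $\mathbb R$, the $k$ rotations and $k$ reflections of the cycle are allowed. Over $\mathbb C$, an entry must be paired with a conjugate entry, so only the rotations are allowed.

In either case there are $2k/\beta$ allowed symmetries, and each preserves $a$. The real variable $\langle a,\xi\rangle_M$ thus has limiting variance
$$\sum_k\Big(\frac\beta{2k}\Big)^2\frac{2k}\beta\sum_{|w|=k}n_w|a_w|^2=\|a\|^2.$$
The method of moments completes the proof. $\square$

## 5. The tests

### Proof of Theorem 1(b) and of sufficiency in 1(c)

Let $Z=\operatorname{Re}\langle a^{A,M},\hat u\rangle_M$. Under any null, $t_w$ depends only on $|w|$, so $\langle a^{A,M},t\rangle_M=0$. Under $A$ this inner product equals $d_M^2$.

If $\rho\ge1$, then $d_M\to\infty$. By (4) and Proposition 6(a), the remaining terms in $Z$ are $O_{\mathbb P}(d_M)$. Rejecting when $Z>d_M^2/2$ makes both error probabilities tend to $0$.

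If $\rho<1$, approximate $a^{A,M}$ by the restriction of $a^A$ to lengths at most $k$. By the domination in Lemma 4, the error in $\|\cdot\|_M$ tends to $0$ as $M\to\infty$ and then $k\to\infty$. Proposition 6 and (4) now give
$$Z\Rightarrow\mathcal N(0,d^2)\ \text{ under every null},\qquad Z\Rightarrow\mathcal N(d^2,d^2)\ \text{ under }A,$$
uniformly in $U$. Rejecting when $Z>z_\alpha d$ gives asymptotic level $\alpha$ and limiting power $\Phi(d-z_\alpha)$. $\square$

### Proof of Theorem 2

**Construction.** Fix a list $B^{(1)},B^{(2)},\dots$ containing all tuples, of all sizes, whose entries have rational real and imaginary parts. Arrange that $B^{(i)}$ has size at most $i$.

Let $b^{i,k}$ be the restriction of $a^{B^{(i)},M}$ to words of length $k$, scaled so that $\|b^{i,k}\|_M=1$. If the restriction vanishes, put $b^{i,k}=0$. Define
$$T=\sum_{i,k\le k_M}\frac{|\langle b^{i,k},\hat u\rangle_M|^2}{i^2k^2}.$$

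Let $q=\lceil1/\alpha\rceil$. Compute $T$ on the data and on $q-1$ independent uniform permutations of the observations, with fresh random sets each time. Let $p$ be the rank of the original value from the top, with ties broken uniformly. Draw $V$ uniformly from $(0,1)$ and reject if $(p-V)/q\le\alpha$. The cost is $M^{4+o(1)}$.

**Size.** For exchangeable data the $q$ values are exchangeable. So $p$ is uniform on $[q]$, and $(p-V)/q$ is uniform on $(0,1)$. This proves (a).

The test always rejects when $p=1$. For (b) it therefore suffices to show that each permuted value is tight and that the original value tends to infinity in probability.

**Permuted data.** Condition on the permutation and apply Proposition 5. Each $\Gamma^{(\ell)}$ is a mixture of the matrices $UA^{(M)}_{\ell'}U^*$. The weights are hypergeometric proportions with means $N_{\ell'}/N$ and variances $O(1/M)$.

With probability $1-o(1)$, all weights are within $M^{-2/5}$ of their means. Then $t_w$ is within $C^{|w|}M^{-2/5}$ of a function of $|w|$. It follows that $\langle b^{i,k},t\rangle_M=O(M^{-1/4})$, uniformly in $i$ and $k$. By (4), with probability $1-o(1)$,
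$$T\le2\sum_{i,k\le k_M}(ik)^{-2}|\langle b^{i,k},\xi\rangle_M|^2+o(1).$$
The sum has bounded expectation by Proposition 6(a).

**Original data.** Since $\rho>1$, Lemma 4 shows that
$$\|\mathcal T_{D,B}\|>\max\big(\|\mathcal T_B\|^{1/2},\ n\|D_{\rm av}\|\,\|B_{\rm av}\|\big)\tag6$$
holds at $B=D$. By continuity it holds for some $B=B^{(i)}$ of size $s$. Fix this $i$.

By (2) and (3), for each sufficiently large fixed $k$, the quantity $\langle b^{i,k},t^{A^{(M)}}\rangle_M$ converges to a number
$$\mu_k\ge\sqrt{\frac\beta{2k}}\;\frac{\|\mathcal T_{D,B}\|^k-s^2\big(n\|D_{\rm av}\|\|B_{\rm av}\|\big)^k}{s\,\|\mathcal T_B\|^{k/2}} .$$
By (6), $\mu_k$ grows exponentially. For any $H>0$ and all large $k$, (4) and Chebyshev's inequality give
$$\limsup_M\mathbb P(T\le H)\le\frac{C}{(\mu_k-ik\sqrt H)^2},$$
uniformly in $U$. Letting $k\to\infty$ proves (b). $\square$

## 6. The lower bound

Take $\sigma=1$ and Gaussian noise. For a tuple $B$ of size $s$, let $P_B$ be the law of the data when $U$ is Haar distributed. Let $Q=P_0$. Under $P_B$, the data matrix of group $\ell$ can be written as
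$$\Theta_\ell+W_\ell,\qquad\Theta_\ell=UB_\ell^{1/2}S_\ell^*,$$
where $S_\ell\in\mathbb F^{N_\ell\times s}$ and $W_\ell$ are independent standard Gaussian matrices. Define the event
$$\Omega_\varepsilon=\{\|S_\ell\|^2\le(1+\varepsilon)n_\ell M\text{ for all }\ell\}.$$
Let $\Lambda_B$ be the density, with respect to $Q$, of the data conditioned on $\Omega_\varepsilon$.

**Lemma 7.** Let $R=U^*U'$ for independent Haar isometries $U,U'$. For tuples $B,B'$ of size $s$,
$$\mathbb E_Q\Lambda_B\Lambda_{B'}\le\mathbb P(\Omega_\varepsilon)^{-2}\,\mathbb E\exp\Big\{\frac\beta2(1+\varepsilon)M\langle R,\mathcal T_{B,B'}R\rangle_F\Big\}.\tag7$$
If $\|\mathcal T_B\|<1$ and $\varepsilon\to0$ slowly enough that $\mathbb P(\Omega_\varepsilon)\to1$, then
$$\limsup_M\mathbb E_Q\Lambda_B^2\le\det(I-\mathcal T_B)^{-\beta/2}=e^{\|t^B\|^2}.\tag8$$

*Proof.* The product of the likelihood ratios of two Gaussian shifts $\Theta,\Theta'$ has $Q$-expectation
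$$\exp\Big\{\beta\operatorname{Re}\sum_\ell\operatorname{tr}\Theta_\ell^*\Theta'_\ell\Big\}.$$
Average this over two independent conditioned copies. Drop the indicator of the conditioning event for the second copy, and integrate out the $S'_\ell$. The result is
$$\exp\Big\{\frac\beta2\sum_\ell\|S_\ell B_\ell^{1/2}R(B'_\ell)^{1/2}\|_F^2\Big\}.$$
The bound on $\|S_\ell\|$ now gives (7).

For (8), realize $U'$ through the polar decomposition $\Xi=U'(\Xi^*\Xi)^{1/2}$ of a standard Gaussian $M\times s$ matrix. The two factors are independent. By invariance $\mathbb E(\Xi^*\Xi)^{1/2}=h_MI$, and $h_M^2/M\to1$ by the law of large numbers and uniform integrability. Thus
$$h_MR=\mathbb E[U^*\Xi\mid U,U'].$$
The exponential of a positive semidefinite quadratic form is convex, and $U^*\Xi$ is a standard Gaussian $s\times s$ matrix. For large $M$, Jensen's inequality therefore bounds the expectation in (7), with $B'=B$, by
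$$\det\big(I-(1+\varepsilon)Mh_M^{-2}\,\mathcal T_B\big)^{-\beta/2}.$$
This converges to $\det(I-\mathcal T_B)^{-\beta/2}$, which equals $e^{\|t^B\|^2}$ by (2). $\square$

**Proposition 8.** Suppose that $\|\mathcal T_B\|<1$, $\|\mathcal T_{B'}\|<1$ and $d':=\|t^B-t^{B'}\|>0$. If $\limsup\mathbb E_{P_{B'}}\varphi_M\le\alpha$, then
$$\limsup_M\mathbb E_{P_B}\varphi_M\le\Phi(d'-z_\alpha).$$

*Proof.* Choose $\varepsilon$ as in (8). The conditioning then changes $P_B$ and $P_{B'}$ by $o(1)$ in total variation.

Let $\mathcal G$ be the centred Gaussian process on symmetric arrays of finite norm with covariance $\langle\cdot,\cdot\rangle$. Put
$$\mathcal E_B=\exp\big(\mathcal G(t^B)-\|t^B\|^2/2\big),$$
so that $\mathbb E\mathcal E_B^2=e^{\|t^B\|^2}$.

Let $a$ be the restriction of $t^B$ to lengths at most $k$, and let $Z_B=\langle a,u\rangle_M$. By Propositions 5 and 6, $Z_B\Rightarrow\mathcal G(a)$ under $Q$, and $Z_B\Rightarrow\mathcal N(\|a\|^2,\|a\|^2)$ under $P_B$. The latter is the law of $\mathcal G(a)$ under the measure with density $\mathcal E_B$. For bounded continuous $f$, expanding the square and using (8) gives
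$$\limsup_M\mathbb E_Q\big(\Lambda_B-f(Z_B)\big)^2\le\mathbb E\big(\mathcal E_B-f(\mathcal G(a))\big)^2 .$$
Take $f(z)=\min(e^{z-\|a\|^2/2},H)$. Choosing $k$ and then $H$ large makes the right side arbitrarily small.

The same holds for $B'$. The pair $(Z_B,Z_{B'})$ converges jointly under $Q$, by Proposition 6(b) and the Cramér–Wold device. Consequently, for every $\lambda>0$,
$$\mathbb E_Q(\Lambda_B-\lambda\Lambda_{B'})^+\to\mathbb E(\mathcal E_B-\lambda\mathcal E_{B'})^+ .$$
Since $0\le\varphi_M\le1$, it follows that
$$\limsup_M\mathbb E_{P_B}\varphi_M\le\lambda\alpha+\mathbb E(\mathcal E_B-\lambda\mathcal E_{B'})^+ .\tag9$$

Under the densities $\mathcal E_B$ and $\mathcal E_{B'}$, the variable $\log(\mathcal E_B/\mathcal E_{B'})$ is normal with variance $d'^2$ and means $d'^2/2$ and $-d'^2/2$ respectively. Choose $\log\lambda=d'z_\alpha-d'^2/2$. The event $\{\mathcal E_B>\lambda\mathcal E_{B'}\}$ then has respective probabilities $\Phi(d'-z_\alpha)$ and $\alpha$. So the right side of (9) equals $\Phi(d'-z_\alpha)$. $\square$

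### Proof of Theorem 1(a) and of necessity in 1(c)

Only the case $\rho<1$ needs proof. Compare $A=(A^0\oplus D_\ell)_\ell$ with the null tuple whose common matrix is $A_{\rm av}=A^0\oplus D_{\rm av}$.

In a basis adapted to $V_0$, take $U=I_{r-s}\oplus U'$, where $U'$ is a Haar $(M-r+s)\times s$ isometry. The first $r-s$ rows of the data are independent of the other rows and have the same law under both hypotheses. Average the test over these rows.

What remains is a test between $P_D$ and $P_{B'}$ in dimension $M-r+s$, where $B'=(D_{\rm av},\dots,D_{\rm av})$. By Lemma 4,
$$\|\mathcal T_{B'}\|=n\|D_{\rm av}\|^2<\rho<1,\qquad\|t^D-t^{B'}\|=\|a^A\|=d(A).$$
The power is at most the average rejection probability over $U'$, so Proposition 8 gives (a). As $\Phi(d-z_\alpha)<1$, this also gives necessity in (c).

If the null is restricted to rank $K$, use the common matrix $A^0\oplus\eta D_1$, where $\eta>0$ and $n\eta^2\|D_1\|^2<1$. It has rank $K$. The corresponding $d'$ is finite. It is positive because $a^A\ne0$, so $t^D$ is not a function of word length alone. Proposition 8 again keeps the power away from $1$. $\square$

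## 7. Proof of Theorem 3

We construct a three-parameter family of critical alternatives whose mixture has bounded second moment.

**Step 1: the family.** Let $O$ and $O'$ be the rotations of $\mathbb R^2$ by $\pi/4$ and $\pi/6$. For $\theta$ in a small closed ball $\mathcal B\subset\mathbb R^3$ centred at $\theta^0=(\frac12,1,\frac12)$, set
$$A_1(\theta)=\gamma(\theta)\,O\operatorname{diag}(1,\theta_1)O^\top,\qquad A_\ell(\theta)=\gamma(\theta)\,O'\operatorname{diag}(\theta_2,\theta_3)O'^\top\quad(\ell\ge2).$$
Choose the continuous factor $\gamma(\theta)>0$ so that $\|\mathcal T_{A(\theta)}\|=1$. These matrices have positive entries and no common eigenvector. Hence $V_0=0$ and $\rho(A(\theta))=1$.

**Step 2: a determinant bound.** Write $\mathcal T=\mathcal T_{A(\theta),A(\theta')}$. We claim that, if $\mathcal B$ is small enough,
$$\|\mathcal T\|\le1,\qquad\det(I-\mathcal T)\ge c\,|\theta-\theta'|^2.\tag{10}$$

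At $\theta=\theta'=\theta^0$, the map $\mathcal T$ is a $4\times4$ matrix with positive entries. By Perron's theorem its eigenvalue $1$ is simple, with an entrywise positive eigenvector $X^0$. Transposition commutes with $\mathcal T$, so $X^0$ is symmetric.

The matrix $X^0$ is also invertible. Otherwise $X^0=zz^\top$, and the equation $\sum_\ell n_\ell(A_\ell z)(A_\ell z)^\top=zz^\top$ would make $z$ a common eigenvector.

By continuity, throughout $\mathcal B\times\mathcal B$ the three lower eigenvalues of $\mathcal T$ are at most $1-c$. Moreover, the top eigenvalue $\lambda$ has a real eigenvector $X$ with $\|X\|_F=1$ and least singular value at least $c$.

Take a singular value decomposition $X=V\Sigma V'^\top$ and put
$$P_\ell=\Sigma^{1/2}V^\top A_\ell(\theta)V\Sigma^{1/2},\qquad P'_\ell=\Sigma^{1/2}V'^\top A_\ell(\theta')V'\Sigma^{1/2}.$$
Then $\lambda=\sum_\ell n_\ell\langle P_\ell,P'_\ell\rangle_F$. Also
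$$\sum_\ell n_\ell\|P_\ell\|_F^2=\langle V\Sigma V^\top,\mathcal T_{A(\theta)}V\Sigma V^\top\rangle_F\le1,$$
and likewise for the $P'_\ell$. Therefore
$$2(1-\lambda)\ge\sum_\ell n_\ell\|P_\ell-P'_\ell\|_F^2\ge c\sum_\ell\|V^\top A_\ell(\theta)V-V'^\top A_\ell(\theta')V'\|_F^2\ge c|\theta-\theta'|^2 .$$
The last step uses Weyl's inequality. Each coordinate of $\theta$ is a ratio of ordered eigenvalues of $A_1(\theta)$ and $A_2(\theta)$, and these stay bounded away from $0$ and $\infty$. This proves (10).

**Step 3: the second moment.** Take $\varepsilon=C_1M^{-1/2}$. Since $\|S_\ell^*S_\ell-N_\ell I\|=O_{\mathbb P}(\sqrt M)$ and $N_\ell=n_\ell M+O(\sqrt M)$, a large constant $C_1$ gives $\mathbb P(\Omega_\varepsilon)\ge\frac12$ for all large $M$.

The matrix $R$ in (7) is distributed as a $2\times2$ corner of a Haar orthogonal or unitary matrix. For $M>5$, its density is the classical one [15, §3.8]:
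$$c_M\det(I-R^*R)^{\beta(M-3)/2-1}\,\mathbf 1_{\|R\|<1}.$$
Integrating over $\|R\|_F\le M^{-1/2}$ shows that $c_M\le CM^{2\beta}$.

Put $x=\|R\|_F^2$. The exponent in the density is at least $\beta(M-5)/2$. Also
$$-\log\det(I-R^*R)\ge x+x^2/4,\qquad\langle R,\mathcal TR\rangle_F\le x.$$
So the density times the exponential in (7) is at most
$$CM^{2\beta}\exp\Big\{\frac\beta2\Big[-M\langle R,(I-\mathcal T)R\rangle_F+(C_1\sqrt M+5)x-\frac{M-5}4x^2\Big]\Big\}.$$
The sum of the last two terms in the bracket is bounded above, uniformly in $x$ and $M$. Gaussian integration over $\mathbb F^{2\times2}$ and (10) now give, for $\theta\ne\theta'$,
$$\mathbb E_Q\Lambda_{A(\theta)}\Lambda_{A(\theta')}\le C\det(I-\mathcal T)^{-\beta/2}\le C|\theta-\theta'|^{-\beta}.$$
Since $\beta<3$, this is integrable on $\mathcal B\times\mathcal B$. Hence the average $\Lambda$ of $\Lambda_{A(\theta)}$ over $\mathcal B$ satisfies $\mathbb E_Q\Lambda^2\le C_2$ for all large $M$.

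**Step 4: conclusion.** Suppose that $\varphi_M$ has asymptotic level $\alpha$ and power tending to $1$ against each $A(\theta)$. Conditioning on $\Omega_\varepsilon$ at most doubles the type II error. By dominated convergence, $\mathbb E_Q\Lambda\varphi_M\to1$. Cauchy–Schwarz gives
$$1\le C_2\limsup_M\mathbb E_Q\varphi_M^2\le C_2\,\alpha .$$
The theorem follows with $\alpha_0=1/C_2$. $\square$
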